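# Reordering of nodes in Schur's algorithm and almost linear time solution of the continuous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that reordering the $N$ nodes of the multipoint Schur algorithm changes its parameters by a map with polynomial Lipschitz constant, and that this map can be evaluated in nearly linear time. We then use it to build integrable difference schemes of arbitrary order for the defocusing cubic nonlinear Schrödinger equation on $\mathbb R$. As a result, for every $\kappa>0$ and every initial datum with sufficiently many bounded derivatives, the solution at time $T$ can be found on $[-T,T]$ with error $\varepsilon$ in $O(T^{1+\kappa}\varepsilon^{-\kappa})$ bit operations. No decay, periodicity or smallness is assumed, and round-off errors are included.

## 1. Introduction

### 1.1. Schur's algorithm with many nodes

Let $\mathbb D$ be the open unit disk and $\mathbb C_+$ the upper half-plane. A $2\times2$ matrix $W$ acts by the Möbius map $W[f]=(W^{11}f+W^{12})/(W^{21}f+W^{22})$. For $\beta\in\mathbb C_+$ and $\gamma\in\mathbb D$, put
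$$
E_{\beta,\gamma}(z)=\begin{pmatrix}1&\gamma\\ \bar\gamma&1\end{pmatrix}\begin{pmatrix}z-\beta&0\\0&z-\bar\beta\end{pmatrix}\begin{pmatrix}1&\gamma\\ \bar\gamma&1\end{pmatrix}^{-1}.
$$
Take an analytic function $f_0:\mathbb C_+\to\mathbb D$ and *nodes* $\beta_1,\dots,\beta_N\in\mathbb C_+$, not necessarily distinct. Schur's algorithm, in Nevanlinna's multipoint form and normalized at infinity, is the recursion
$$
\gamma_j=f_{j-1}(\beta_j),\qquad f_{j-1}=E_{\beta_j,\gamma_j}[f_j].\tag{1.1}
$$
It gives $f_0=W[f_N]$, where $W=E_{\beta_1,\gamma_1}\cdots E_{\beta_N,\gamma_N}$. We call such a product a *chain* with *parameters* $\gamma=(\gamma_1,\dots,\gamma_N)$.

If the nodes are listed in another order, the same matrix $W$ is a chain with new, uniquely determined parameters $\mathcal R\gamma\in\mathbb D^N$ (see Section 2.3). We call $\mathcal R$ a *reordering map*.

**Theorem 1.1.** *There is an absolute constant $A$ with the following property. Let the nodes belong to a finite set $\mathcal B\subset\mathbb C_+$. Then every reordering map satisfies*
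$$
\|\mathcal R\gamma-\mathcal R\tilde\gamma\|_\infty\le C(\mathcal B)\,N^{A}\,\|\gamma-\tilde\gamma\|_\infty\qquad\text{whenever }\|\gamma\|_\infty,\|\tilde\gamma\|_\infty\le\tfrac12 .
$$

The Szegő constant $\prod(1-|\gamma_j|^2)$ is allowed to be exponentially small here. Even when it is bounded below, recovering the $n$-th iterate from the values of a Schur function inside its domain loses a factor exponential in $n$, as shown by Bessonov and Gubkin [BG]. Theorem 1.1 says that there is no such loss in passing from parameters to parameters.

A reordering may consist of about $N^2/2$ transpositions. It can nevertheless be computed in nearly linear time. We count bit operations on a random access machine.

**Theorem 1.2.** *Let $\mathcal B$ be a fixed finite set of algebraic numbers in $\mathbb C_+$, and let $\|\gamma\|_\infty\le\frac12$, $0<\varepsilon<\frac12$. Then $\mathcal R\gamma$ can be found with error at most $\varepsilon$ by a deterministic algorithm in $N\log^{O(1)}(N/\varepsilon)$ bit operations.*

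### 1.2. NLS: statement of the problem

Consider the defocusing cubic nonlinear Schrödinger equation (NLS)
$$
iu_t=-u_{xx}+2|u|^2u,\qquad u(0,x)=u_0(x),\qquad x\in\mathbb R.\tag{1.2}
$$
Write $\|u_0\|_{C^s}=\max_{j\le s}\sup|\partial_x^ju_0|$. If this norm is finite and $s\ge7$, then (1.2) has a unique global solution whose $x$-derivatives up to order $s-2$ are continuous and bounded on each strip $|t|\le T$. See Kotani, Wang, Xu and Zhang [KWXZ, §1.2], and also Klaus [Kl]. By scaling we may assume $\|u_0\|_{C^s}\le1$.

**Problem 1.3.** *Given $u_0$ with $\|u_0\|_{C^s}\le 1$ and numbers $T\ge1$, $t\in[0,T]$, $\varepsilon\in(0,1)$, find a piecewise polynomial that differs from $u(t,\cdot)$ by at most $\varepsilon$ everywhere on $[-T,T]$.*

The datum is accessed through its values at dyadic points, at a cost polynomial in the number of digits involved. Our main result is the following.

**Theorem 1.4.** *For every $\kappa>0$ there are $s$, $C$ and a deterministic algorithm that solves Problem 1.3 in at most $C\,T^{1+\kappa}\varepsilon^{-\kappa}$ bit operations.*

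The exponent of $T$ is optimal up to $\kappa$: for small $\varepsilon$, even the case $t=0$ needs $cT$ values of $u_0$. Stepping in time over the same region takes at least $cT^2$ operations, and its usual error analysis, by Grönwall's inequality, has a constant $e^{CT}$. Theorem 1.4 shows that the nonlinear equation costs almost as little as the linear one does with the fast Fourier transform.

As an example, take the semiclassical equation $i\hbar\psi_t=-\hbar^2\psi_{xx}+2|\psi|^2\psi$ with $\psi(0)=ae^{iS/\hbar}$, where $S$ is real and $a,S'$ are bounded with all their derivatives. Apply Theorem 1.4 to $\psi(\hbar t,\hbar x)$. It gives the wave function at any fixed time, before or after wave breaking, on a fixed interval in $O(\hbar^{-1-\kappa}\varepsilon^{-\kappa})$ bit operations.

### 1.3. NLS: integrable schemes of arbitrary order

Write $F^\#(z)=\overline{F(\bar z)}$, and fix an even $k\ge2$. Lemma 3.1 provides a rational $\tau\in(0,1)$ and monic polynomials $Q_\pm$ of degree $k$, with simple algebraic zeros in $\mathbb C_+$, such that
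$$
Q_\pm/Q_\pm^\#=e^{2i\phi_\pm}+O(z^{2k})\quad(z\to0),\qquad \phi_\pm(z)=z\pm2\tau z^2.\tag{1.3}
$$
We fix an order on the zeros of each $Q_\pm$. To a solution $u$ and a point $P=(t,x)$ we attach the truncated expansion of the Weyl function,
$$
f_P(z)=\sum_{j=1}^{2k}c_j(P)z^{-j},\qquad c_1=\frac u{2i},\qquad 2ic_{j+1}=-\partial_xc_j-\bar u\sum_{l+m=j}c_lc_m.\tag{1.4}
$$
The recursion (1.1) makes sense for functions that are analytic and small near the nodes. So it applies to $f_P$ when the $c_j$ are small.

Consider the lattice of points $(n\tau,m)$ with $n\ge0$ and $n+m$ even, and put $e_\pm=(\pm\tau,1)$. Each edge from $P$ to $P+e_\pm$ will carry a chain whose nodes are the zeros of $Q_\pm$. The scheme has three parts.

1. *Initial values.* For $P=(0,2m)$, apply (1.1) to $f_P$, using first the zeros of $Q_+$ and then those of $Q_-$. Place the two resulting chains on the path $P\to P+e_+\to P+e_++e_-$.
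2. *Evolution.* If the two lower edges of an elementary rhombus carry $W_-$ and $W_+$, define the chains on its upper edges by reordering: $W_-W_+=W_+'W_-'$.
3. *Output.* Let $W$ be the chain on the edge from $P=(n\tau,m)$ to $P+e_+$. Find $\tilde c_1,\dots,\tilde c_k$ from the equations $\sum_{j\le k}\tilde c_j\beta^{-j}=W(\beta)[0]$, where $\beta$ runs over the zeros of $Q_+$. By (1.4) and (1.2), each $\partial_t^a\partial_x^bu$ with $2a+b<k$ is a polynomial in $c_1,\dots,c_k$ and their conjugates. Substitute $\tilde c_j$ for $c_j$, and let $\tilde u$ be the corresponding Taylor polynomial at $P$ on the cell $[n\tau,(n+1)\tau)\times[m-1,m+1)$.

For $h\in(0,1]$, apply this scheme to the solution $hu(h^2t,hx)$ and scale back. Denote the result by $\tilde u_h$.

**Theorem 1.5.** *Let $u$ solve (1.2) on $[0,T+1]\times\mathbb R$, with continuous derivatives satisfying $|\partial_x^ju|\le K^{j+1}$ for $0\le j\le2k+1$. If $hK\le\eta_0(k)$, then*
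$$
|u(t,x)-\tilde u_h(t,x)|\le C(k)\,h^{-1}(1+t/h^2)^{A+2}(hK)^k,\qquad 0\le t\le T,\quad x\in\mathbb R.
$$

Since $A$ does not depend on $k$, the order of the scheme is arbitrarily high, and its error grows only polynomially in time.

### 1.4. NLS: algorithm for Problem 1.3

Choose $k$ large and let $h$ be a small power of $\varepsilon/T^2$. Compute the initial chains along a zigzag path with $O(T/h^2)$ edges. The evolution rule preserves the product of the chains along a path with fixed ends. Hence the chains on the path that climbs to time $t$, zigzags there and descends again are obtained by a single reordering. Perform it by Theorem 1.2 and apply the output rule. The interior of the lattice is never computed.

### 1.5. NLS: historical remarks and motivation

Our starting point is [BG]. There a value of the solution of the Ablowitz–Ladik lattice with square summable data is computed in $O(\mathbf n\log^2\mathbf n)$ arithmetic operations, where $\mathbf n=t+\log\varepsilon^{-1}$. Its authors propose that lattice as a model for a fast and accurate solver of the continuous NLS, and they leave round-off errors open. Theorem 1.4 gives such a solver for smooth data, with round-off included.

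Numerical inverse scattering for decaying data was developed in [TO], and fast nonlinear Fourier transforms in [WP], [Va]. Round-off stability of the fast inverse transform on $SU(2)$, under a gap condition, is proved in [NSYL], [NY]. For the Benjamin–Ono and related equations on the circle, explicit formulas give schemes with errors linear in time [ACD]. We know of no earlier algorithm for Problem 1.3 with a proved cost $o(T^2)$.

Integrable space-time discretizations of NLS go back to [AL]; see [Su]. Reordering maps are Yang–Baxter maps in the sense of [Ve]. Lemma 3.2 uses the factorization viewpoint of Segal and Wilson [SW], and rational approximation of the multiplier also appears in [KWXZ]. The relation between multipoint interpolation and orthogonality with varying weights is classical [GL]; see [De] for an operator approach. Further borrowed ideas are credited where they are used.

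The exponent $A$, the smoothness $s$ and our constants are large, and we make no claim of practical efficiency. The focusing equation and rough data are not covered.

## 2. Jacobi matrices. Proof of Theorem 1.1

### 2.1. A lemma on residues

The following lemma turns an exponential bound into a polynomial one.

**Lemma 2.1.** *Let $R\ge2$ and $B,M\ge1$. Let $\Lambda\subset\mathbb C$ have at most $R$ points, and put $d(z)=\operatorname{dist}(z,\Lambda)$, $\Omega=\{d<2/R\}$. Suppose that the matrix functions $X_1,X_2$ are analytic in $\Omega\setminus\Lambda$, that $Y=X_1-X_2$ extends analytically to $\Omega$, and that*
$$
\|Y\|\le e^M,\qquad \|X_1\|\,\|X_2\|\le B^2/d^2 .
$$
*Then $\big\|\sum_\Lambda\operatorname{Res}X_1\otimes X_1\big\|\le CB^2M^2R^7$, with an absolute $C$.*

*Proof.* We use two consequences of Beurling's projection theorem [GM, Chapter III]. If $\omega$ is the harmonic measure of a bounded simply connected domain $D$ at a point $z$, then
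$$
\omega\{\zeta:|\zeta-z|\ge r\}\le C\sqrt{\operatorname{dist}(z,\partial D)/r},\qquad
\omega\{\zeta:|\zeta-\lambda|\le r\}\le C\sqrt{r/|z-\lambda|}.\tag{2.1}
$$

Put $\delta=1/(8R^2M^2)$ and $H=C_0BR^2/\delta$, with a large absolute $C_0$. Let $U$ be a component of $\{d<\delta\}$. Its diameter is at most $2R\delta$. We claim that one of $X_1,X_2$ is bounded by $H$ on the whole of $\partial U$.

Suppose instead that $\|X_i(z_i)\|>H$ for some $z_1,z_2\in\partial U$. Then $\|Y(z_i)\|>H/2$. Let $D_0$ be the disk of radius $1/R$ centered at a point of $\Lambda\cap U$. On the open set $\{z\in D_0:d(z)\|Y(z)\|>2B\}$ we have $\|X_1\|\ne\|X_2\|$. So $z_1$ and $z_2$ lie in different components $D_1,D_2$ of this set.

Let $\hat D_i$ be the union of $D_i$ and the bounded components of its complement. It is a simply connected domain, and $\partial\hat D_i\subset\partial D_i$. If $z_2\in\hat D_1$, then $D_2$ lies in a compact subset of $\hat D_1$, and so $\sup_{D_2}|z|<\sup_{D_1}|z|$. Hence we cannot have both $z_2\in\hat D_1$ and $z_1\in\hat D_2$. Say $z_2\notin\hat D_1$.

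Let $\omega$ be the harmonic measure of $\hat D_1$ at $z_1$. Since $\operatorname{dist}(z_1,\partial\hat D_1)\le2R\delta$ and $d(z_1)=\delta$, (2.1) gives
$$
\omega(\partial D_0)\le C/M,\qquad \omega\{d\le\delta e^{-y}\}\le CRe^{-y/2}.
$$
The second bound implies $\int\log^+(\delta/d)\,d\omega\le2\log R+C$. On $\partial\hat D_1\setminus\partial D_0$ we have $\|Y\|=2B/d$. By subharmonicity,
$$
\log\|Y(z_1)\|\le C+\log(2B/\delta)+2\log R.
$$
For large $C_0$ this contradicts $\|Y(z_1)\|>H/2$, and the claim follows.

Now integrate $X_1\otimes X_1$ over $\partial U$. If $\|X_1\|\le H$ there, the integrand is bounded by $H^2$. Otherwise use
$$
X_1\otimes X_1=Y\otimes Y+X_1\otimes X_2+X_2\otimes X_1-X_2\otimes X_2 .
$$
The first term integrates to zero, and each of the others is bounded by $H^2$. The boundaries $\partial U$ have total length at most $2\pi R\delta$. So the sum of residues is at most $3H^2R\delta$, as required. ∎

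### 2.2. Multiplication of a measure by a weight

Let $\nu$ be a positive measure on $\mathbb R$ with $N$ atoms, not necessarily of mass one. Its monic orthogonal polynomials satisfy
$$
\pi_{n+1}=(x-b_n)\pi_n-a_n^2\pi_{n-1},\qquad a_n^2=h_n/h_{n-1},\qquad h_n=\int\pi_n^2\,d\nu .
$$
We call $\mathbf J(\nu)=(b_n,\log h_n)_{n=0}^{N-1}$ the *Jacobi data* of $\nu$. The map $\mathbf J$ is a bijection onto $\mathbb R^{2N}$, which we give the maximum norm. The atoms are the eigenvalues of the Jacobi matrix $J$ with entries $b_n,a_n$.

Say that $\nu$, or its data, is *$R$-bounded* if $N\le R$, $\operatorname{supp}\nu\subset[-R,R]$ and all $|\log h_n|\le R$. Data within distance one of $R$-bounded data are $8R$-bounded. For a positive function $g$, define $\Phi_g\mathbf J(\nu)=\mathbf J(g\nu)$. By the extremal property of $\pi_n$, this map changes $\log h_n$ by at most $\max_{\operatorname{supp}\nu}|\log g|$.

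**Proposition 2.2.** *Let $\nu$ be $R$-bounded, $R\ge2$. Suppose that $\log g$ is analytic and $|\log g|\le R$ in the $2/R$-neighborhood of $\operatorname{supp}\nu$. Then the derivative of $\Phi_g$ at $\mathbf J(\nu)$ has norm at most $R^C$, with an absolute $C$.*

*Proof.* Put
$$
p_n=\frac{\pi_n}{\sqrt{h_n}},\qquad q_n(z)=\int\frac{p_n\,d\nu}{z-x},\qquad \mathbf p_n=\binom{p_n}{a_np_{n-1}},\qquad \mathbf q_n=\binom{q_n}{a_nq_{n-1}},
$$
with the conventions $a_0p_{-1}=0$ and $a_0q_{-1}=\sqrt{h_0}$. Tildes mark the same objects for $g\nu$. We use the notation of Lemma 2.1 with $\Lambda=\operatorname{supp}\nu$.

For $i\le j$, the $(i,j)$ entry of $(z-J)^{-1}$ is $p_iq_j$. Also $\det(\mathbf p_n,\mathbf q_n)=1$. Hence $|\mathbf p_n||\mathbf q_n|\le CR^2/d$ in $\Omega$, and the same holds for $g\nu$.

Let $F(z)=\int d\nu/(z-x)$. The resolvent identity gives, in the coordinates $b_m$, $\log a_m^2$, $\log h_0$,
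$$
\frac{\partial F}{\partial b_m}=q_m^2,\qquad \frac{\partial F}{\partial\log a_m^2}=a_mq_{m-1}q_m,\qquad \frac{\partial F}{\partial\log h_0}=a_0q_{-1}q_0 .
$$
Let $\partial$ be any of these derivatives. Differentiating $\int\tilde\pi_n^2g\,d\nu=\tilde h_n$ and $\int\tilde\pi_n\tilde\pi_{n-1}g\,d\nu=0$, we obtain for $n<N$
$$
\partial\log\tilde h_n=\sum\operatorname{Res}\,g\tilde p_n^2\,\partial F,\qquad
\partial(\tilde b_0+\dots+\tilde b_{n-1})=\sum\operatorname{Res}\,g\tilde a_n\tilde p_{n-1}\tilde p_n\,\partial F .
$$
The sum of all $\tilde b_n$ equals the sum of all $b_n$. It therefore suffices to bound $\sum\operatorname{Res}X_1\otimes X_1$, where
$$
X_1=g^{1/2}\,\tilde{\mathbf p}_n\mathbf q_m^{\mathsf T},\qquad X_2=g^{-1/2}\,\tilde{\mathbf q}_n\mathbf p_m^{\mathsf T}.
$$
We have $\|X_1\|\|X_2\|\le CR^4/d^2$. At an atom of mass $w$, both functions have at most a simple pole with residue $wg^{1/2}\tilde{\mathbf p}_n\mathbf p_m^{\mathsf T}$. So $X_1-X_2$ is analytic in $\Omega$.

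In $\Omega$ we have $|\pi_n|\le(3R)^N$ and $|q_n|\le\sqrt{h_0}/d$, and likewise for $g\nu$, where $|\log\tilde h_n|\le2R$. Thus $\|X_1-X_2\|\le e^{CR^2}$ on the part of $\Omega$ where $d\ge1/R$. The maximum principle extends this bound to $\Omega$. Apply Lemma 2.1 with $B=M=CR^2$. ∎

### 2.3. Chains and measures

In this subsection we conjugate all chains by the Cayley transform $\gamma\mapsto\zeta=i(1+\gamma)/(1-\gamma)$. An elementary factor becomes
$$
(z-\operatorname{Re}\beta)I+\frac{\operatorname{Im}\beta}{\operatorname{Im}\zeta}\begin{pmatrix}\operatorname{Re}\zeta&-|\zeta|^2\\1&-\operatorname{Re}\zeta\end{pmatrix}.\tag{2.2}
$$
A chain becomes a real polynomial matrix $W=z^NI+O(z^{N-1})$ with determinant $\Delta_W=\prod(z-\beta_j)(z-\bar\beta_j)$.

Before the conjugation, $W[1]$ is a Blaschke product of degree $N$ equal to $1$ at infinity. By (1.1), each such product arises from exactly one chain with a given ordered list of nodes. After the conjugation, this says that
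$$
\frac{W^{21}(z)}{W^{11}(z)}=\int\frac{d\mu_W(x)}{z-x}
$$
defines a bijection between chains with given ordered nodes and positive measures with $N$ atoms.

The measure $\mu_W$ determines the coprime polynomials $W^{11},W^{21}$. These and $\Delta_W$ determine the second column, because $\deg W^{12}<N$. This proves that reordering maps are well defined.

Write $\mathbf J_W=\mathbf J(\mu_W)$, and let $\sqcup$ denote concatenation of lists. For a single factor, (2.2) gives
$$
\mathbf J_E=(b_0,\log h_0),\qquad \zeta=(\beta-b_0)/h_0.\tag{2.3}
$$

**Lemma 2.3.** *If $W=UV$ is a product of two chains, then $\mathbf J(\mu_W/\Delta_U)=\mathbf J(\mu_U/\Delta_U)\sqcup\mathbf J_V$. Equivalently,*
$$
\mathbf J_{UV}=\Phi_{\Delta_U}\big(\Phi_{1/\Delta_U}\mathbf J_U\sqcup\mathbf J_V\big).\tag{2.4}
$$

*Proof.* Let $U$ have $n\ge1$ factors, and put $\nu=\mu_W/\Delta_U$. Evaluate the first column of $V=U^{-1}W$ at the zeros of $W^{11}$. Partial fractions then give
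$$
\int\frac{U^{11}\,d\nu}{z-x}=\frac{V^{21}}{W^{11}}=O(z^{-n-1}),\qquad
-\int\frac{U^{12}\,d\nu}{z-x}=\frac{V^{11}}{W^{11}}=z^{-n}+O(z^{-n-1}).
$$
Hence $U^{11}=\pi_n$ and $-U^{12}=\pi_{n-1}/h_{n-1}$ for the measure $\nu$. By Euclid's algorithm, these two polynomials determine the first $n$ pairs of $\mathbf J(\nu)$. Those pairs are therefore the same as for $V=I$.

Dividing the two displayed identities and using the three-term recurrence, we get
$$
\frac{V^{21}}{V^{11}}=\frac{h_n}{z-b_n-a_{n+1}^2/(z-b_{n+1}-\cdots)} .
$$
So the remaining pairs are $\mathbf J_V$. ∎

We call the map (2.4) *gluing*, and its inverse *splitting*.

**Proof of Theorem 1.1.** Constants here may depend on $\mathcal B$, but exponents do not. Let $\|\gamma\|_\infty\le\frac12$. By (2.2), $\|z^{-N}W-I\|<1$ for $|z|\ge CN$. Thus $\operatorname{supp}\mu_W\subset[-CN,CN]$. On this interval, $|\log\Delta_U|\le CN^2$ for every subchain $U$.

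If $W=UV$ and $U$ has $n<N$ factors, then by Lemma 2.3
$$
h_n(\mu_W/\Delta_U)=\mu_V(\mathbb R)=\sum_{j>n}\frac{\operatorname{Im}\beta_j}{\operatorname{Im}\zeta_j}\in[c,CN].
$$
Hence $\mathbf J_W$ is $CN^2$-bounded.

A splitting, for any order of the nodes, passes to principal submatrices of a Jacobi matrix. So it does not enlarge the convex hull of the support. It increases $\max|\log h_n|$ by at most $CN^2$. Any block of consecutive factors, in the original or the reordered chain, is reached by two splittings. Therefore all data appearing in (2.4) for such blocks are $CN^2$-bounded. Proposition 2.2 gives:

$$
\text{each map }\Phi_{\Delta^{\pm1}}\text{ in these gluings and splittings is }(CN)^{O(1)}\text{-Lipschitz within distance one of its argument.}\tag{2.5}
$$

Now vary one parameter $\gamma_m$. The data $\mathbf J_W$ are obtained from the data of the $m$-th factor by two gluings. The data of any factor of the reordered chain are obtained from $\mathbf J_W$ by two splittings. Finally, by (2.3), its parameter satisfies
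$$
|d\gamma'|\le|d\zeta'|/\operatorname{Im}\zeta'\le CN\big(|db_0|+|d\log h_0|\big).
$$
So all first partial derivatives of $\mathcal R$ are bounded by $(CN)^{O(1)}$. Integrate along the segment from $\gamma$ to $\tilde\gamma$. ∎

## 3. Estimates for the scheme. Proof of Theorem 1.5

**Lemma 3.1.** *For even $k$ and every sufficiently small rational $\tau>0$, there are monic polynomials $Q_\pm$ of degree $k$, with simple algebraic zeros in $\mathbb C_+$, that satisfy (1.3).*

*Proof.* We require the first $2k$ Taylor coefficients of $Qe^{-i\phi_\pm}$ to be real. This is a system of $2k$ real linear equations for $2k$ real unknowns, with coefficients in $\mathbb Q[\tau]$.

At $\tau=0$ it is nonsingular. Indeed, if $\deg Q<k$, then $Qe^{-iz}-Q^\#e^{iz}$ is annihilated by $(\partial_z^2+1)^k$. It cannot have a zero of order $2k$ unless $Q=0$.

The solution at $\tau=0$ is a real multiple of $\mathsf P_k(2iz)$, where $\mathsf P_k(w)/\mathsf P_k(-w)$ is the diagonal Padé approximant of $e^w$. The zeros of $\mathsf P_k$ are simple and lie in the open left half-plane [Gr]. The lemma follows by continuity in $\tau$. ∎

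After rescaling, we may assume that $h=1$ and $|\partial_x^ju|\le\eta^{j+1}$ for $j\le2k+1$, where $\eta$ is the former $hK$. Constants in this section depend only on $k$.

Let $W_\pm(P)$ be the chain produced by (1.1) from $f_P$ and the zeros of $Q_\pm$, and let $\Gamma_\pm(P)$ be its parameters. Since $c_j=O(\eta^j)$, we have $\Gamma_\pm(P)=O(\eta)$. The next lemma says that $k$ steps of Schur's algorithm move the point $P$ by $e_\pm$.

**Lemma 3.2.** *In a fixed neighborhood of the zeros of $Q_+Q_-$,*
$$
W_\pm(P)^{-1}[f_P]=f_{P+e_\pm}+O(\eta^k).
$$

*Proof.* Equation (1.2) is the compatibility condition of $\psi_x=\mathcal U\psi$ and $\psi_t=\mathcal V\psi$, where
$$
\mathcal U=\begin{pmatrix}-iz&u\\ \bar u&iz\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}-2iz^2-i|u|^2&2zu+iu_x\\ 2z\bar u-i\bar u_x&2iz^2+i|u|^2\end{pmatrix}.
$$
The ratio $f=\psi_1/\psi_2$ satisfies
$$
f_x=u-2izf-\bar uf^2,\qquad f_t=\mathcal V^{12}+2\mathcal V^{11}f-\mathcal V^{21}f^2.\tag{3.1}
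$$

The formal series $\sum_{j\ge1}c_jz^{-j}$, whose coefficients are differential polynomials, solves the first equation by (1.4). It also solves the second. Indeed, its defect $y$ in the second equation satisfies $y_x=-2(iz+\bar uf)y$ by compatibility, so $y$ cannot have a nonzero leading coefficient.

Give $\partial_x^ju$ and $\partial_x^j\bar u$ the weight $j+1$. Then $c_j$ has weight $j$. The defects of the truncation (1.4) in (3.1) are finite sums of powers $z^{-j}$ with $j\ge2k-1$, whose coefficients have weight at least $j+1$. They are therefore $O(\eta^k)$ on the circle $|z|=\rho$, where $\rho=\eta^{1/2}$. Also $f_P=O(\rho)$ for $|z|\ge\rho$.

Drop the signs $\pm$, and put $P'=P+e$. Let $\Theta(z)$ be the transfer matrix of $\mathcal A=\mathcal U\pm\tau\mathcal V$ along the segment from $P$ to $P'$. It is entire, has determinant one, and is bounded for $|z|\le1$. Along the segment,
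$$
\mathcal A^{21}f+\mathcal A^{22}=i\phi+\varrho ,
$$
where $\varrho$ is a polynomial in $1/z$ that is $O(\eta)$ for $|z|\ge\rho$. It has no constant term, because $2\bar uc_1+i|u|^2=0$. Let $\theta$ be the integral of $\varrho$ along the segment. Variation of constants gives
$$
\Theta\binom{f_P}{1}=e^{i\phi+\theta}\binom{f_{P'}}{1}+O(\eta^k),\qquad |z|=\rho .
$$

Put
$$
m_P=\begin{pmatrix}1&f_P\\ f_P^\#&1\end{pmatrix},\qquad
\hat m=m_{P'}\operatorname{diag}(e^{\theta^\#},e^{\theta}),\qquad
\tilde m=W^{-1}m_P\operatorname{diag}(Q,Q^\#).
$$
For each of these matrices, and for $\Theta$, the operation $\#$ interchanges both the rows and the columns. Hence, on $|z|=\rho$,
$$
\hat m=\Theta m_P\operatorname{diag}(e^{i\phi},e^{-i\phi})+O(\eta^k).
$$
Together with (1.3), this yields
$$
\tilde m\hat m^{-1}=Q^\#e^{i\phi}\,W^{-1}\Theta^{-1}+O(\eta^k),\qquad |z|=\rho.\tag{3.2}
$$

The second column of $\tilde m$ equals $Q^{-1}\operatorname{adj}(W)(f_P,1)^{\mathsf T}$. It is regular at the zeros of $Q$ by the definition (1.1) of the parameters. By symmetry the first column is regular too. So the left side of (3.2) is analytic for $|z|\ge\rho$ and equals $I$ at infinity. The first term on the right is analytic for $|z|\le\rho$.

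Cauchy's formula now gives $\tilde m\hat m^{-1}=I+O(\eta^k)$ for $|z|\ge2\rho$. Compare the ratios of the entries in the second columns of $\tilde m$ and $\hat m$. ∎

**Proof of Theorem 1.5.** We first check that $\Gamma_\pm$ nearly satisfy the scheme. By Lemma 3.2, the two vectors
$$
\big(\Gamma_-(P),\Gamma_+(P+e_-)\big),\qquad \big(\Gamma_+(P),\Gamma_-(P+e_+)\big)
$$
are within $O(\eta^k)$ of the parameters of $f_P$ for the two orders of the $2k$ nodes.

These last two parameter vectors are related exactly by reordering. To see this, write $f_P=W[g]$ using one order, with $|g|<1$ near the nodes. Factor $W$ in the other order. Since $E_{\beta,\gamma}(\beta)$ maps all of $\mathbb D$ to $\gamma$, the new factors satisfy (1.1).

Thus $\Gamma_\pm$ satisfy the initial condition up to $O(\eta^k)$. By Theorem 1.1 with $N=2k$, they satisfy the rule in each rhombus with the same error.

Let $P=(n\tau,m)$. Consider the path made of $n+1$ steps $e_+$ ending at $P+e_+$, followed by $n+1$ steps $e_-$. It is obtained from the initial zigzag with the same ends by crossing $M\le(n+1)^2$ rhombi, one at a time. Let $\Gamma^{(j)}$ be the vector formed by the $\Gamma_\pm$ along the $j$-th path. Let $\mathcal R_j$ be the reordering from that path to the last one. Then
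$$
\mathcal R_j\Gamma^{(j)}=\mathcal R_{j+1}\big(\Gamma^{(j+1)}+O(\eta^k)\big).
$$
All arguments have norm at most $\frac12$ when $\eta$ is small. Apply Theorem 1.1 and sum over $j$. The parameters given by the scheme on the edge from $P$ to $P+e_+$ differ from $\Gamma_+(P)$ by $O((n+1)^{A+2}\eta^k)$.

At a zero $\beta$ of $Q_+$ we have
$$
W_+(P)(\beta)[0]=f_P(\beta)=\sum_{j\le k}c_j\beta^{-j}+O(\eta^{k+1}).
$$
The output rule is a bounded function of the parameters, smooth near zero. So it recovers the Taylor coefficients with $2a+b<k$ with error $O((n+1)^{A+2}\eta^k)$.

Finally, $\partial_t^a\partial_x^bu=O(\eta^{2a+b+1})$ for $a+b\le k$. Hence the omitted Taylor terms and the remainder are $O(\eta^{k+1})$ on the cell. Scaling back gives the theorem. ∎

## 4. Localization. Proof of Theorem 1.4

To use Theorem 1.5 we need $K$ to be a small power of $T/\varepsilon$. Fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. For $L\ge1$, let $u_L\in C(\mathbb R;H^s)$ be the solution of (1.2) with datum $\chi(x/L)u_0(x)$.

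**Lemma 4.1.** *If $s\ge2$ and $\|u_0\|_{C^s}\le1$, then $|\partial_x^ju_L|\le(C_sL^{2/s})^{j+1}$ on $\mathbb R^2$ for $0\le j<s$.*

*Proof.* By continuity of the flow in $H^s$, we may assume that the datum is smooth. Then $v=u_L(t,\cdot)$ is a Schwartz function for every $t$. We use the following standard facts [FT].

The solutions of $\psi_x=\mathcal U\psi$ that decay at $+\infty$ and at $-\infty$ are proportional to $(F_+,1)^{\mathsf T}$ and $(1,F_-)^{\mathsf T}$. The functions $F_\pm$ are analytic in $z\in\mathbb C_+$ and continuous up to $\mathbb R$. They take values in $\mathbb D$, and
$$
F_+=\frac{v}{2iz}+O(z^{-2}),\qquad F_-=-\frac{\bar v}{2iz}+O(z^{-2}).
$$
For real $z$, both $F_+$ and $\overline{F_-}$ solve the first equation in (3.1), whose flow preserves the hyperbolic metric. Hence
$$
r(z)=|F_+-\overline{F_-}|\,/\,|1-F_+F_-|
$$
does not depend on $x$. It is the modulus of the reflection coefficient, and it does not depend on $t$ either.

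At $t=0$ and for large real $z$, the function $f=\sum_{j\le s}c_jz^{-j}$ solves the same equation with defect $O(|z|^{-s})$. It vanishes for $|x|\ge2L$. The hyperbolic distance between $f$ and $F_+$ is zero at $x=2L$ and changes at rate $O(|z|^{-s})$. At $x=-2L$ we have $f=F_-=0$. Thus $r\le\min(1,CL|z|^{-s})$, and $\int r\le CL^{1/s}$.

Next we use a trace formula, following the idea of Gesztesy and Simon [GS]. For $|\xi|=1$ put
$$
H_\pm=\frac{1+\xi^{\pm1}F_\pm}{1-\xi^{\pm1}F_\pm},\qquad G=\frac{H_++H_-}{2}.
$$
Then $\operatorname{Re}G>0$ and $\log G=\operatorname{Im}(\xi v)/z+O(z^{-2})$. Cauchy's theorem gives $\int_{\mathbb R}\arg G=-\pi\operatorname{Im}(\xi v)$. On $\mathbb R$,
$$
r=|H_+-\overline{H_-}|\,/\,|H_++H_-|\ge|\sin\arg G| .
$$
Therefore $\|v\|_\infty\le\frac12\int r\le CL^{1/s}$ at all times.

Equation (1.2) has a conserved quantity equal to $\|\partial^sv\|_2^2$ plus integrals of monomials of weight $2s+2$. Each monomial has at least four factors, and derivatives of order less than $s$. The Gagliardo–Nirenberg inequality gives
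$$
\|\partial^jv\|_{(2s+2)/(j+1)}\le C\|\partial^sv\|_2^{j/s}\|v\|_{2s+2}^{1-j/s}.
$$
With the inequalities of Hölder and Young, it bounds these integrals by $\frac12\|\partial^sv\|_2^2+C\|v\|_{2s+2}^{2s+2}$. The conserved quantity and the mass are both $O(L)$. So
$$
\|\partial^sv\|_2^2\le CL+CL\|v\|_\infty^{2s}\le CL^3 .
$$
Finally, $\|\partial^jv\|_\infty\le C\|v\|_\infty^{1-\vartheta}\|\partial^sv\|_2^{\vartheta}$ with $\vartheta=j/(s-\frac12)$. This is at most $CL^{1/s+3j/(2s-1)}\le CL^{2(j+1)/s}$. ∎

**Proof of Theorem 1.4.** We may assume that $\kappa\le1$ is rational. Put $\sigma=\kappa/10$. Choose an even $k$ with $k\sigma/2\ge A+5$, and then an integer $s\ge\max(2k+3,4/\sigma)$.

Let $L\ge\max(L_0,T^2)$, where $L_0=L_0(\kappa)$ is large. Let $h$ be a power of two in $(L^{-\sigma}/2,L^{-\sigma}]$. On the rectangle $[0,T]\times[-T,T]$, the function $\tilde u_h$ depends only on the datum on an interval $|x|\le CT/h\le L$. So it is the same for $u$, $u_L$ and $u_{2L}$.

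For $u_L$ and $u_{2L}$, Lemma 4.1 gives $hK\le CL^{-\sigma/2}$. Also $1+T/h^2\le L$. By Theorem 1.5, on the rectangle,
$$
|u_L-\tilde u_h|\le1/L,\qquad |u_{2L}-\tilde u_h|\le1/L .
$$
The derivatives of $u$ are bounded on $[0,T+1]\times\mathbb R$. Hence the same estimate holds for $u$ once $L$ is large enough, depending on $u$. It follows that $u_L\to u$ on the rectangle. Summing the inequality $|u_L-u_{2L}|\le2/L$ over successive doublings gives $|u-u_L|\le4/L$. We conclude that
$$
|u-\tilde u_h|\le5/L\qquad\text{for every }L\ge\max(L_0,T^2).
$$

Take $L=\max(L_0,10T^2/\varepsilon)$. The reordering of Section 1.4 has $N=O(T/h^2)=O(T^{1+2\kappa/5}\varepsilon^{-\kappa/5})$ nodes. They come from a fixed set of algebraic numbers, and the initial parameters are less than $\frac12$.

By Theorem 1.1 it suffices to know these parameters with error $L^{-C}$. The derivatives of $u_0$ in (1.4) are found with this accuracy by finite differences, using $O(\log L)$ digits. So the input and output rules cost $\log^{O(1)}L$ bit operations per cell. By Theorem 1.2, the total cost is $N\log^{O(1)}L=O(T^{1+\kappa}\varepsilon^{-\kappa})$. ∎

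## 5. Complexity of the algorithm. Proof of Theorem 1.2

By (2.4), the task is to evaluate $\Phi_g$. We pass from Jacobi data to a measure, multiply its weights by $g$, and return.

In this section $\ell\ge2$ is an integer with $N\le2^\ell$. A computation on $N$ points is called *fast* if it takes $N\ell^{O(1)}$ bit operations. Numbers are stored with $\ell^{O(1)}$ digits. Weights may be exponentially small in $N$, and they are stored through their logarithms.

We repeatedly use *fast summation* [GR]. Suppose that $N$ points $x_i$ are $2^{-\ell}$-separated, that $N$ points $y_j$ are given, and that $|x_i|,|y_j|,|c_i|\le2^\ell$. For each of the kernels $\varkappa(x)=\log|x|$, $1/x$, $1/x^2$, all the sums
$$
\sum_{i:\,|y_j-x_i|\ge2^{-\ell}}c_i\,\varkappa(y_j-x_i)
$$
can be found fast with error $2^{-\ell}$. Indeed, for each $y_j$, all but $O(1)$ of the $x_i$ lie in $O(\ell)$ dyadic intervals whose distance from $y_j$ is at least their length. On each such interval, $O(\ell)$ terms of the Taylor series of the kernel suffice. The required moments of all occupied intervals are computed once.

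### 5.1. From Jacobi data to a measure

Heine's formula says that
$$
h_0\cdots h_{n-1}=\sum_{|S|=n}\ \prod_{j\in S}w_j\prod_{i<j\in S}(x_i-x_j)^2,
$$
and that $b_0+\dots+b_{n-1}$ is the average of $\sum_{j\in S}x_j$ with these positive summands as weights. Let $\nu$ be $R$-bounded and $N^2\theta\le1$. We obtain the following fact.

**(H)** If the weights and the mutual distances of the atoms change by factors $1+O(\theta)$, and the atoms move by $O(\theta)$, then $\mathbf J(\nu)$ changes by $O(RN^3\theta)$.

**Proposition 5.1.** *Given $R$-bounded data $\mathbf J$ with $R\le2^\ell$, one can find fast a measure $\hat\nu$ with $2^{-C\ell^2}$-separated atoms such that $\|\mathbf J(\hat\nu)-\mathbf J\|\le2^{-\ell}$.*

*Proof.* We use Cuppen's divide-and-conquer method [Cu]. As in Gu and Eisenstat [GE], the computed eigenvalues are treated as the exact eigenvalues of a nearby problem. Put $\theta=2^{-C\ell}$ with a large $C$.

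For $N=1$ the measure is $h_0\delta_{b_0}$. Otherwise remove the middle pair $(b_n,\log h_n)$, and find measures $\nu_-,\nu_+$ for the left and right parts recursively. Suppose that each has $\delta$-separated atoms, $\delta\le1$.

Round the atoms of $\nu_-$ to even multiples of $\delta_1=\theta\delta$, and those of $\nu_+$ to odd multiples. Fact (H) applies to this change. Let $d_1<\dots<d_{N-1}$ be all these atoms and $w_i$ their weights. Let $\chi_\pm$ be the monic polynomials whose zeros are the atoms of $\nu_\pm$.

The characteristic polynomial $\chi$ of the data $\mathbf J(\nu_-)\sqcup(b_n,\log h_n)\sqcup\mathbf J(\nu_+)$ satisfies
$$
\frac{\chi}{\chi_-\chi_+}=x-b_n-\sum_i\frac{c_i}{x-d_i},\qquad
c_i=\begin{cases}h_n/(w_i\chi_-'(d_i)^2),&d_i\in\operatorname{supp}\nu_-,\\ w_i/h_n,&d_i\in\operatorname{supp}\nu_+.\end{cases}\tag{5.1}
$$
This is the Schur complement formula at the middle site, and $\sum c_i=O(R^2)$. For the corresponding measure $\nu$ we have $\pi_n=\chi_-$ and $\int\pi_n\,d\nu/(z-x)=h_n\chi_+/\chi$. So its weight at a zero $x_j$ of $\chi$ is
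$$
h_n\,\chi_+(x_j)\big/\big(\chi_-(x_j)\chi'(x_j)\big).\tag{5.2}
$$

The zeros satisfy $x_0<d_1<x_1<\dots<d_{N-1}<x_{N-1}$, and the function (5.1) has derivative at least one. Put $\eta=\theta\delta_1$. Simultaneous bisection with fast summation finds all the zeros with error $\theta\eta$.

Absolute accuracy is not enough for (5.2), so we correct the zeros that are close to poles. Put $\xi_i^-=d_i-x_{i-1}$ and $\xi_i^+=x_i-d_i$. Then
$$
c_i=\xi_i^-\xi_i^+\Pi_i,\qquad \Pi_i=\prod_{j\ne i-1,i}|d_i-x_j|\Big/\prod_{l\ne i}|d_i-d_l|.\tag{5.3}
$$
All distances in $\Pi_i$ are at least $\delta_1$. Moving the zeros by $O(\eta)$ therefore changes $\Pi_i$ by a factor $1+O(N\theta)$. We find $\log\Pi_i$ to this accuracy by fast summation.

For each $i$ at which the smaller of the computed offsets $\xi_i^\pm$ is below $\eta$, do the following. Raise the larger offset to $\eta$ if it is below $\eta$. Then redefine the smaller one by (5.3), and store its logarithm. The new value is positive and $O(\eta)$.

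Each zero moves by $O(\eta)$, and on account of at most one pole. Its distance to the other adjacent pole changes by a factor $1+O(\theta)$. At a pole where no correction is made, both offsets have relative error $O(\theta)$.

The new points are thus $\eta/2$-separated and interlace with the $d_i$. They are the exact zeros of a function (5.1) in which the $c_i$ have changed by factors $1+O(N\theta)$, and $b_n$ by $O(N\eta)$. By (H), they form the exact spectrum of data that have changed by $O(RN^4\theta)$.

Compute the logarithms of the weights (5.2) by fast summation, inserting the stored offsets separately. Then round the atoms to multiples of $\theta\eta$, using (H) again. Each level of the recursion adds $O(RN^4\theta)$ to the error and multiplies the separation by at least $\theta^2/4$. There are $O(\ell)$ levels. ∎

The weights of $\hat\nu$ satisfy $h_{N-1}/\pi_N'(x_j)^2\le w_j\le h_0$. Hence $|\log w_j|\le2^{C\ell}$.

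### 5.2. Choice of interpolation points

For the inverse problem we need a subset of the atoms on which weighted interpolation is well conditioned. The constrained equilibrium problem of Rakhmanov [Ra] suggests how to choose it; compare [BKMM]. The importance of the order of the atoms in this inverse problem was observed in [LST].

**Lemma 5.2.** *Let $x_1<\dots<x_N$ be $2^{-\ell}$-separated points of $[0,1)$, let $|\log w_j|\le2^{C\ell}$, and let $0<n<N$. One can find fast a set $S$ of $n$ indices such that*
$$
U_j=\tfrac12\log w_j+\sum_{i\in S\setminus\{j\}}\log|x_j-x_i|
$$
*satisfies $U_j\le U_i+C\ell$ for all $j\notin S$ and $i\in S$.*

*Proof.* Put $\delta=2^{-\ell}$, and identify $v\in\mathbb R^N$ with the measure $\sum v_j\delta_{x_j}$. Define the quadratic forms
$$
\mathcal E_r(v)=\frac1r\int v([y,y+r))^2\,dy,\qquad
\mathcal K=\mathcal E_1+\int_{\delta/3}^1\mathcal E_r\frac{dr}r,\qquad
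\mathcal T(v)=\sum_Iv(I)^2 .
$$
Here $I$ runs over the dyadic subintervals of $[0,1)$ of length at least $\delta$. The matrix of $\mathcal E_r$ is $(1-|x_i-x_j|/r)_+$. Hence $\mathcal K_{ij}=-\log|x_i-x_j|$ for $i\ne j$, and $\mathcal K_{ii}=1+\log(3/\delta)$.

*Step 1: comparison of the forms.* We claim that
$$
c\ell^{-3}\mathcal T\le\mathcal K\le C\ell^2\mathcal T.\tag{5.4}
$$
Estimates of this kind are known for multilevel norms [Os].

The atoms in an interval $[y,y+r)$ are those in a disjoint union of $O(\ell)$ occupied dyadic intervals. A given dyadic interval is used for a set of $y$ of measure at most $r$. So $\mathcal E_r\le C\ell\,\mathcal T$, which gives the upper bound.

For the lower bound, put $V(y)=v((-\infty,y))$. The quantity $\sqrt{r\mathcal E_r}=\|V(\cdot+r)-V\|_2$ is subadditive in $r$. Averaging over the decompositions $r=r'+(r-r')$ with $r/3\le r'\le2r/3$, we get $\mathcal E_r\le C\mathcal K$ for $\delta\le r\le1$.

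Let $V_r(a)$ be the mean of $V$ over $[a,a+r]$. Then $2(V_{2r}(a)-V_r(a))=V_r(a+r)-V_r(a)$, and
$$
\sum_{a\in r\mathbb Z}|V_r(a+r)-V_r(a)|^2\le\mathcal E_r,\qquad \sum_{a\in\delta\mathbb Z}|V(a)-V_\delta(a)|^2\le|v|^2=\mathcal E_\delta .
$$
Telescope $V-V_r$ over dyadic scales. This gives $\sum_{|I|=r}v(I)^2\le C\ell^2\mathcal K(v)$, and (5.4) follows.

*Step 2: the equilibrium problem.* Let $y^*$ minimize
$$
\Psi(y)=\tfrac12\mathcal K(y)-\tfrac12\sum y_j\log w_j\qquad\text{on}\qquad \mathcal P=\Big\{y\in[0,1]^N:\sum y_j=n\Big\}.
$$
By (5.4), a projected gradient step in the metric $\mathcal T$, with step size $1/(C\ell^2)$, is a contraction with factor $1-c\ell^{-5}$. Thus $O(\ell^6)$ steps, each made with error $2^{-C\ell}$, give $y^*$ with error $N^{-3}/10$. The gradient is found by fast summation.

Each step minimizes $\frac12\mathcal T(z)-\sum g_jz_j$ on $\mathcal P$ for a known vector $g$. We do this on the dyadic tree. For an occupied interval $I$ and $\lambda\in\mathbb R$, minimize
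$$
\tfrac12\sum_{I'\subset I}z(I')^2-\sum_{x_j\in I}(g_j+\lambda)z_j\qquad\text{over }z_j\in[0,1],
$$
and let $Z_I(\lambda)$ be the total mass of the minimizer.

At a leaf, $Z_I$ is $g_j+\lambda$ truncated to $[0,1]$. If $I$ has halves $I',I''$, the optimality conditions give
$$
Z_I(\lambda)=(Z_{I'}+Z_{I''})\big(\lambda-Z_I(\lambda)\big).
$$
So the graph of $Z_I$ is the image of the graph of $Z_{I'}+Z_{I''}$ under the shear $(\lambda,z)\mapsto(\lambda+z,z)$. By induction, $Z_I$ is nondecreasing, $1$-Lipschitz and piecewise linear, with at most two vertices per atom.

Compute all these graphs from the leaves upwards. Solve $Z_{[0,1)}(\lambda)=n$. Then descend, passing the value $\lambda-Z_I(\lambda)$ to both halves of $I$.

By the Lipschitz property, rounding errors grow by at most a constant factor per level. Every $z_j$ is monotone in the value of $\lambda$ at the root. So the residual in the root equation bounds the resulting error in $z$. Hence $O(\ell)$ digits suffice, and the step is fast.

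*Step 3: rounding.* Put $Y_j=y_1^*+\dots+y_j^*$. Using the approximate values, choose $\vartheta$ so that all $Y_j+\vartheta$ are at distance at least $1/(4N)$ from $\mathbb Z$. Then the set
$$
S=\{j:\lfloor Y_j+\vartheta\rfloor>\lfloor Y_{j-1}+\vartheta\rfloor\}
$$
is computed exactly. It has $n$ elements. Moreover, $y_j^*>0$ on $S$ and $y_j^*<1$ off $S$.

The partial sums of $\mathbf 1_S-y^*$ are bounded by one, and each row of $\mathcal K$ has size and total variation $O(\ell)$. Summation by parts gives
$$
U_j=\tfrac12\log w_j-(\mathcal Ky^*)_j+O(\ell)=-\partial_j\Psi(y^*)+O(\ell).
$$
By minimality, $\partial_j\Psi(y^*)\ge\partial_i\Psi(y^*)$ whenever $y_j^*<1$ and $y_i^*>0$. ∎

### 5.3. From a measure to Jacobi data

The classical stable algorithm for this problem takes order $N^2$ operations [GH].

**Proposition 5.3.** *Let $\nu$ have $2^{-\ell}$-separated atoms in $[-2^\ell,2^\ell]$, with $|\log w_j|\le2^\ell$. Then $\mathbf J(\nu)$ can be found fast with error $2^{-\ell}$.*

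*Proof.* After an affine change of variable, and with $\ell$ replaced by $O(\ell)$, the atoms lie in $[0,1)$. It suffices to compute the numbers $\log h_m$. Indeed, by Christoffel's formula and the recurrence,
$$
\rho_m=\frac{h_m((x+1)\nu)}{h_m(\nu)}=-\frac{\pi_{m+1}(-1)}{\pi_m(-1)}\in[1,2],\qquad b_m=\rho_m+\frac{a_m^2}{\rho_{m-1}}-1,
$$
where the middle term is absent for $m=0$.

*Step 1: structured matrices.* Let $X=\operatorname{diag}(x_j)$. We store a matrix $M$ by its diagonal and by *generators* $f_l,g_l$, $l\le r$, such that $[X,M]=\sum f_lg_l^{\mathsf T}$. Thus
$$
M_{ij}=\sum_lf_l(i)g_l(j)/(x_i-x_j),\qquad i\ne j .
$$
Symmetric matrices are stored in the form $[X,M]=\sum(f_lg_l^{\mathsf T}-g_lf_l^{\mathsf T})$, so that rounding preserves symmetry.

If $r=O(\ell)$, fast summation applies $M$ or $M^{\mathsf T}$ to a vector, and finds the diagonal of a product $MM'$. Since $[X,MM']=[X,M]M'+M[X,M']$, products can be formed fast. The same is true of sums and blocks.

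Positive definite matrices can be inverted fast by the recursion of Morf [Mo] and Bitmead–Anderson [BA]. Split $M$ into halves, and put $B=(-M_{21}M_{11}^{-1},\,I)$. The Schur complement is $\Sigma=BMB^{\mathsf T}$, and
$$
[X,\Sigma]=B[X,M]B^{\mathsf T},\qquad
M^{-1}=(M_{11}^{-1}\oplus0)+B^{\mathsf T}\Sigma^{-1}B,\qquad
[X,M^{-1}]=-M^{-1}[X,M]M^{-1}.
$$
One inversion therefore reduces to two of half the size and a bounded number of products. The matrices $\Sigma$ and $M^{-1}$ need no more generators than $M$.

*Step 2: the main recursion.* For a vector $v$ with nonzero entries and a matrix $H>0$, define
$$
h_m(v,H)=\min\big\{\langle H(v\varphi),v\varphi\rangle:\ \varphi\text{ monic of degree }m\big\},\qquad v\varphi=(v_j\varphi(x_j))_j .
$$
We need the case $v_j=\sqrt{w_j}$, $H=I$. For one point, $h_0=v^2H$.

Otherwise, apply Lemma 5.2 with weights $v_j^2$ and $n=\lfloor N/2\rfloor$. Put $\omega(x)=\prod_{i\in S}(x-x_i)$, and let $Z$ be the matrix whose only nonzero entries are
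$$
Z_{ji}=\frac{v_j\,\omega(x_j)}{v_i\,\omega'(x_i)\,(x_j-x_i)},\qquad j\notin S,\quad i\in S .
$$
Let $\lambda=\max_{j\notin S}U_j$. Then $Z$ has the single pair of generators $e^{-\lambda}v_j\omega(x_j)$ and $e^{\lambda}/(v_i\omega'(x_i))$. By Lemma 5.2, both are bounded by $e^{C\ell}$. Hence $I+Z$ and its inverse $I-Z$ have norm at most $2^{C\ell}$.

Write $\varphi=\varphi_1+\omega\varphi_2$ with $\deg\varphi_1<n$. Lagrange interpolation gives
$$
v\varphi=(I+Z)\big(v\varphi_1|_S\oplus v\omega\varphi_2|_{S^c}\big).
$$
Put $G=(I+Z)^{\mathsf T}H(I+Z)$. Let $G_S$ be its block on $S$, and let $\Sigma$ be the Schur complement of that block. If $\deg\varphi<n$, then $\varphi_2=0$. Otherwise $\varphi_2$ is monic and $\varphi_1$ is arbitrary. Therefore
$$
h_m(v,H)=h_m(v|_S,G_S)\quad(m<n),\qquad h_m(v,H)=h_{m-n}(v\omega|_{S^c},\Sigma)\quad(m\ge n).
$$
These are two problems of the same kind and half the size. The matrix $G$ needs one more skew pair of generators than $H$. So $r=O(\ell)$ throughout, and every level of the recursion is fast.

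*Step 3: precision.* The depth is $O(\ell)$, and $\log|v_j|$ changes by $O(N\ell)$ per level. Passing to a diagonal block or a Schur complement preserves upper and lower bounds on the spectrum. Hence all positive matrices in both recursions have spectrum in $[2^{-C\ell^2},2^{C\ell^2}]$. Generators grow by at most a factor $2^{C\ell^2}$ per level, so they are bounded by $2^{C\ell^3}$.

On such data, each operation of Step 1, including exact inversion, is a $2^{C\ell^3}$-Lipschitz function of the stored numbers. If the half-size inversions have error $e$, the full one thus has error $2^{C\ell^3}e$. The total amplification is $2^{C\ell^4}$.

Finally, a relative error in the quadratic form $H$ causes at most the same relative error in every $h_m(v,H)$. So $O(\ell^4)$ digits suffice. ∎

### 5.4. Proof of Theorem 1.2

To evaluate $\Phi_{\Delta^{\pm1}}$, apply Proposition 5.1, add $\pm\log\Delta(x_j)$ to the logarithms of the weights, and apply Proposition 5.3 with $C\ell^2$ in place of $\ell$. Each $\log\Delta(x_j)$ is an integer combination of $|\mathcal B|$ logarithms. So the evaluation is fast, and by (2.5) its error is $(CN)^{O(1)}2^{-\ell}$.

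Find the data of the individual factors from (2.3). Glue them by (2.4) along a balanced binary tree to obtain $\mathbf J_W$. Split $\mathbf J_W$ along a balanced tree for the new order of the nodes. Then read off the new parameters from (2.3).

There are $O(\log N)$ levels. Each costs $N\ell^{O(1)}$ bit operations and, by (2.5), multiplies earlier errors by at most $(CN)^{O(1)}$. The choice $\ell=C\log^2(N/\varepsilon)$ keeps all computed data within distance one of the exact data and makes the final error at most $\varepsilon$. ∎
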